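\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\hG}{\widehat{\mathbb G}}
\newcommand{\hH}{\widehat{\mathbb H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vtp}{\mathbin{\overline{\otimes}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\ww}{\mathrm W}
\newcommand{\bw}{\overline{\mathrm W}}
\newcommand{\LLL}{L^\infty(\hG)}
\newcommand{\DD}{\ell^\infty(\G)}
\newcommand{\cp}{\G\ltimes_\alpha N}
\DeclareMathOperator{\irr}{Irr}

\title[SAT actions and injective extensions]{A short proof of minimality for crossed products by SAT actions of discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

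\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Kalantar, Khosravi and Moakhar on injective intermediate subalgebras of crossed products by SAT actions of discrete quantum groups of Kac type. A separate averaging argument shows that equivariant injectivity can be replaced in that theorem by ordinary injectivity.
\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's boundary theory \cite{Fur} attaches to a random walk on a discrete group an amenable action, and thereby embeds the group von Neumann algebra in an injective crossed product. It is natural to ask whether a smaller injective algebra would do. Hartman and Kalantar \cite{HK} showed that it would not, provided the Poisson boundary has a compact model with a unique stationary measure.

Poisson boundaries of discrete quantum groups were constructed by Izumi \cite{Izu}, and uniqueness results for their stationary states were obtained in \cite{KKSV,HHN}. Kalantar, Khosravi and Moakhar then found a general minimality theorem \cite[Theorem 5.2]{KKM}, based on a quantum version of Jaworski's strongly approximately transitive (SAT) measures \cite{Jaw}. It concerns a discrete quantum group $\G$ of Kac type and a closed quantum subgroup $\hH$ of its dual, acting compatibly on a von Neumann algebra $N$. If $N$ carries a SAT state which is, on a suitable dense subalgebra, the only stationary $\hH$-invariant state, then no proper von Neumann subalgebra of $\cp$ containing $\LLL$ is $\hH$-injective.

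The original proof, which is the only one we know of, goes through the conditional expectation of $\cp$ onto $N$ obtained by averaging the dual action. Its $\G$-equivariance is deduced from a result of \cite{KKSV}. Its $\hH$-equivariance is proved by lifting to the universal $C^*$-algebras and using the Haar state there. A rigidity lemma for unital completely positive (ucp) maps on $N$ is then transferred to the crossed product by the Schwarz inequality and the faithfulness of the expectation.

The purpose of this note is to prove the theorem, in full generality (Theorem~\ref{main}), directly on the Hilbert space of the crossed product. We work with the vector $\xi\in\ell^2(\G)$ that plays the role of $\delta_e$. It is a cyclic trace vector for $\LLL$ and an eigenvector for $\DD$. The second property makes the twist between the two actions disappear, so that $\hH$ is dealt with in one line. The theorem then comes down to one computation with the trace and the equality case of the Cauchy--Schwarz inequality. We do not need the dual action, the faithful expectation onto $N$, the Yetter--Drinfeld identity on the crossed product, universal $C^*$-algebras, or complete positivity. No result of \cite{KKM} or \cite{KKSV} is used.

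The dynamical idea is not new. Identifying one state by unique stationarity and reaching all others by the SAT property is the method of \cite[Lemma 5.1]{KKM}. Our use of Cauchy--Schwarz is a Hilbert space form of an argument of Hamana \cite[Lemma 3.3]{Ham}, versions of which appear in \cite{HK,KKM,Hou}. The states that we put on the crossed product are the usual dual states, which occur in related contexts in \cite{Hou,AJ}.

Section~\ref{prelim} fixes notation. Section~\ref{yd} recalls the setting of the theorem and computes the translates of dual states, and Section~\ref{uss} completes the proof. Section~\ref{ex}, on which that proof does not depend, strengthens the conclusion from $\hH$-injective to injective subalgebras and applies this to Poisson boundaries.

\section{Preliminaries}\label{prelim}

We keep the conventions of \cite{KKM}. The basic facts on quantum groups listed here can be found in \cite{KV,NT}. Inner products are linear in the first variable, $\sigma$ is the flip, and conditional expectations are not assumed to be normal.

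\subsection*{Discrete quantum groups}
Throughout, $\G$ is a discrete quantum group of Kac type, that is, the Haar state $h$ on $\LLL$ is a trace. The algebra $\DD$ is a product of matrix algebras. It has a normal counit $\varepsilon$, and its comultiplication is $\Delta(f)=\ww^*(1\otimes f)\ww$, where $\ww\in\DD\vtp\LLL$ is the left multiplicative unitary.

Thus $\ww$ is a family of unitary matrices $u=(u_{ij})\in M_n(\LLL)$, which we call its \emph{blocks}. Their entries span a weak* dense unital $*$-subalgebra of $\LLL$. In the Kac case the transpose of each block is also unitary \cite[Section 1.7]{NT}, so
\begin{equation}\label{kac}
\sum_k u_{kl}u_{ki}^*=\delta_{li}1 .
\end{equation}
The space $\ell^2(\G)$ is the GNS space of $h$. Its cyclic unit vector $\xi$, with vector state $\omega_\xi$, satisfies
\begin{equation}\label{xi}
\omega_\xi(x)=h(x)\quad(x\in\LLL),\qquad f\xi=\varepsilon(f)\xi\quad(f\in\DD).
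\end{equation}

\subsection*{Actions and crossed products}
An \emph{action} of a discrete or compact quantum group $\KK$ on a von Neumann algebra $R$ is a normal unital embedding $\beta:R\to L^\infty(\KK)\vtp R$ with $(\id\otimes\beta)\beta=(\Delta\otimes\id)\beta$. For $\omega\in L^1(\KK)$ we put
\[
\beta_\omega=(\omega\otimes\id)\beta:R\to R .
\]
A map is \emph{equivariant} if it intertwines these operators. A unital $C^*$-subalgebra $\sA\subset R$ is \emph{invariant} if $\beta$ restricts to a continuous action on it. Until Section~\ref{ex} we use only the consequence $\beta_\omega(\sA)\subset\sA$. Given a state $\mu\in L^1(\KK)$, a state $\theta$ on $R$ or $\sA$ is \emph{$\mu$-stationary} if $\theta\beta_\mu=\theta$. It is \emph{invariant} if this holds for all such $\mu$.

Let $\alpha$ be an action of $\G$ on $N\subset B(K)$. The crossed product $\cp\subset B(\ell^2(\G))\vtp N$ is generated by $\alpha(N)$ and $\LLL\otimes1$, and we write $x$ for $x\otimes 1$. Since $(\varepsilon\otimes\id)\alpha=\id$, we get from \eqref{xi} that
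\begin{equation}\label{vac}
\alpha(a)(\xi\otimes\eta)=\xi\otimes a\eta\qquad(a\in N,\ \eta\in K).
\end{equation}

For $z\in\cp$ put $\tilde\alpha(z)=\ww_{12}^*z_{23}\ww_{12}$. If $\omega\in\ell^1(\G)$ is the $(i,j)$ coordinate functional of the matrix algebra corresponding to a block $u$, then
\begin{equation}\label{ad}
\tilde\alpha_\omega(z)=\sum_k u_{ki}^*\,z\,u_{kj}.
\end{equation}
Coordinate functionals span a norm dense subspace of $\ell^1(\G)$. The action identity for $\alpha$ says that $\tilde\alpha_\omega\alpha=\alpha\alpha_\omega$ for all $\omega$. As $u$ is unitary, this can be written
\begin{equation}\label{cov}
\alpha(a)u_{kj}=\sum_l u_{kl}\,\alpha(a_{lj}),
\end{equation}
where $(a_{ij})\in M_n(N)$ is the corresponding block of $\alpha(a)$. In particular, the products $x\alpha(a)$, with $x\in\LLL$ and $a\in N$, span a weak* dense subspace of $\cp$.

\section{Relative Yetter--Drinfeld algebras and dual states}\label{yd}

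Let $\hH$ be a closed quantum subgroup of $\hG$, given by a normal unital embedding $\gamma:\ell^\infty(\HH)\to\DD$ that respects the comultiplications. The unitary $\bw=(\gamma\otimes\id)\ww^{\HH}\in\DD\vtp L^\infty(\hH)$ satisfies $(\Delta\otimes\id)\bw=\bw_{13}\bw_{23}$. Hence $(\varepsilon\otimes\id)\bw$ is an idempotent unitary, so it equals $1$, and \eqref{xi} gives
\begin{equation}\label{fix}
\bw(\xi\otimes\zeta)=\xi\otimes\zeta\qquad(\zeta\in L^2(\hH)).
\end{equation}

\begin{definition}[\cite{KKM}]
A \emph{$(\G,\HH)$-Yetter--Drinfeld von Neumann algebra} is a triple $(N,\alpha,\lambda)$, where $\alpha$ and $\lambda$ are actions of $\G$ and $\hH$ on $N$ with
\begin{equation}\label{YD}
\bw_{12}\big((\id\otimes\lambda)\alpha(a)\big)\bw_{12}^*=(\sigma\otimes\id)(\id\otimes\alpha)\lambda(a)\qquad(a\in N).
\end{equation}
\end{definition}

Fix such a triple. The action of $\hH$ on $\cp$ to which the main theorem refers is
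\[
\tilde\lambda(z)=(\sigma\otimes\id)\big(\bw_{12}\,(\id\otimes\lambda)(z)\,\bw_{12}^*\big).
\]
This normal embedding is an action because it is one on each of the two generating subalgebras. On $\LLL$ it is the translation action of the subgroup $\hH$, and on $\alpha(N)$ the identity \eqref{YD} reads $\tilde\lambda\alpha=(\id\otimes\alpha)\lambda$. In particular, $\tilde\lambda_\rho\alpha=\alpha\lambda_\rho$ for $\rho\in L^1(\hH)$.

For $\theta\in N_*$, let $\tilde\theta$ be the restriction of $\omega_\xi\otimes\theta$ to $\cp$. By \eqref{vac} we have $\tilde\theta(x\alpha(a))=h(x)\theta(a)$. The following scalar identities take the place of \cite[Lemmas 2.1 and 3.6]{KKM}.

\begin{lemma}\label{dual}
For all $\theta\in N_*$, $\omega\in\ell^1(\G)$ and $\rho\in L^1(\hH)$,
\[
\tilde\theta\,\tilde\alpha_\omega=\widetilde{\theta\alpha_\omega}\qquad\text{and}\qquad
\tilde\theta\,\tilde\lambda_\rho=\widetilde{\theta\lambda_\rho}.
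\]
\end{lemma}

\begin{proof}
It is enough to check the first identity for $\omega$ as in \eqref{ad}, and on products $x\alpha(a)$. Using \eqref{cov}, the trace property and \eqref{kac} in turn, we get
\[
\tilde\theta\Big(\sum_k u_{ki}^*x\alpha(a)u_{kj}\Big)
=\sum_{k,l}h(u_{ki}^*xu_{kl})\theta(a_{lj})
=\sum_{k,l}h(xu_{kl}u_{ki}^*)\theta(a_{lj})
=h(x)\theta(a_{ij}),
\]
and $a_{ij}=\alpha_\omega(a)$. For the second identity, \eqref{fix} allows us to drop $\bw$:
\[
\tilde\theta\big(\tilde\lambda_\rho(z)\big)=(\omega_\xi\otimes\rho\otimes\theta)(\id\otimes\lambda)(z)=(\omega_\xi\otimes\theta\lambda_\rho)(z).\qedhere
\]
\end{proof}

\section{Unique stationary SAT states}\label{uss}

Following \cite{Jaw,KKM}, we call a normal state $\nu$ on $N$ \emph{SAT} if every normal state on $N$ is a norm limit of translates $\nu\alpha_\omega$ by states $\omega\in\ell^1(\G)$. The hypotheses of the main theorem concern a SAT state $\nu$, a state $\mu\in\ell^1(\G)$ and a weak* dense unital $C^*$-subalgebra $\sA\subset N$:
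\begin{itemize}
\item[(i)] $\nu$ is invariant under $\hH$;
\item[(ii)] $\nu$ is $\mu$-stationary;
\item[(iii)] $\sA$ is invariant under $\G$ and under $\hH$;
\item[(iv)] $\sA$ has no $\mu$-stationary $\hH$-invariant state other than $\nu|_\sA$.
\end{itemize}

\begin{lemma}\label{rigid}
Let $\nu,\mu,\sA$ be as above. Let $P:\cp\to\cp$ be a unital contractive $\LLL$-bimodule map such that the state $\tilde\nu P$ is $\hH$-invariant. Then $P$ fixes $\alpha(\sA)$ pointwise.
\end{lemma}

\begin{proof}
Put $T=P\alpha|_\sA$. By \eqref{ad} and norm continuity in $\omega$, the map $P$ commutes with every $\tilde\alpha_\omega$, so $\tilde\alpha_\omega T=T\alpha_\omega$. Lemma~\ref{dual} therefore gives
\begin{equation}\label{translate}
\widetilde{\nu\alpha_\omega}\,T=\tilde\nu\,T\alpha_\omega\qquad(\omega\in\ell^1(\G)).
\end{equation}
For $\omega=\mu$ this says, by (ii), that the state $\tilde\nu T$ on $\sA$ is $\mu$-stationary. It is $\hH$-invariant by assumption, so $\tilde\nu T=\nu|_\sA$ by (iv). Now \eqref{translate} says that
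\[
\tilde\theta(T(a))=\theta(a)\qquad(a\in\sA)
\]
whenever $\theta$ is a translate of $\nu$. Since $\nu$ is SAT, this holds for all normal states $\theta$, and hence for all $\theta\in N_*$.

Let $a\in\sA$ be unitary and let $\eta\in K$ be a unit vector. Taking $\theta=\langle\,\cdot\,\eta,a\eta\rangle$, we obtain
\[
\langle T(a)(\xi\otimes\eta),\,\xi\otimes a\eta\rangle=1 .
\]
Both vectors have norm at most one, so $T(a)(\xi\otimes\eta)=\xi\otimes a\eta$. By linearity this holds for all $a\in\sA$ and $\eta\in K$. Finally, apply $P$ to \eqref{cov} and evaluate at $\xi\otimes\eta$. As $a_{lj}\in\sA$, we get
\[
T(a)(u_{kj}\xi\otimes\eta)=\sum_l u_{kl}\xi\otimes a_{lj}\eta=\alpha(a)(u_{kj}\xi\otimes\eta),
\]
the second equality by \eqref{cov} and \eqref{vac}. The vectors $u_{kj}\xi\otimes\eta$ span a dense subspace of $\ell^2(\G)\otimes K$, so $T(a)=\alpha(a)$.
\end{proof}

When $\G$ is a group, the argument says that the matrix of $T(a)$ has diagonal $\alpha(a)$, and that a contraction with unitary diagonal has no other nonzero entries.

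A von Neumann algebra $M$ with an action of $\hH$ is \emph{$\hH$-injective} if each equivariant inclusion of $M$ in another such algebra admits an equivariant conditional expectation onto $M$. For a subalgebra of $\cp$, the action is understood to be the restriction of $\tilde\lambda$.

\begin{theorem}[{\cite[Theorem 5.2]{KKM}}]\label{main}
Let $(N,\alpha,\lambda)$ be a $(\G,\HH)$-Yetter--Drinfeld von Neumann algebra, where $\G$ is discrete of Kac type and $\hH$ is a closed quantum subgroup of $\hG$. Suppose that {\rm(i)--(iv)} hold for some SAT state $\nu$, some state $\mu\in\ell^1(\G)$ and some weak* dense unital $C^*$-subalgebra $\sA\subset N$. If $M$ is an $\hH$-injective von Neumann algebra with $\LLL\subset M\subset\cp$, then $M=\cp$.
\end{theorem}

\begin{proof}
Let $P:\cp\to M$ be an $\hH$-equivariant conditional expectation. It is a unital contractive $\LLL$-bimodule map. By (i) and Lemma~\ref{dual}, the state $\tilde\nu$ is $\hH$-invariant, hence so is $\tilde\nu P$. Lemma~\ref{rigid} gives $\alpha(\sA)\subset M$. Since $\alpha(\sA)$ and $\LLL$ generate $\cp$, the theorem follows.
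\end{proof}

\section{Examples and applications}\label{ex}

\subsection{Ordinary injectivity}
Lemma~\ref{rigid} requires only that one state be $\hH$-invariant, and this can be arranged by averaging. Our model is the proof in \cite[Section 2]{HK} that tightness passes from a locally compact group to its lattices. The analogy is apt because a discrete quantum group of Kac type is a lattice in its Drinfeld double \cite[Theorem 5.6]{BCV}. The averaging map is essentially known (compare \cite[Corollary 6.12]{DR}). We construct it here because we need it to be faithful.

We use the standard fact that, for an action $\beta$ of a compact quantum group $\KK$ on a von Neumann algebra $R$, the elements $(y\otimes1)\beta(z)$ span a weak* dense subspace of $L^\infty(\KK)\vtp R$; see \cite[Section 1.2]{HHN}.

\begin{lemma}\label{average}
Let $\beta$ be an action on $R$ of a compact quantum group $\KK$ whose Haar state $\tau$ is a trace. There is a faithful normal ucp map $F:L^\infty(\KK)\vtp R\to R$ with $F\beta=\id$, such that $\psi F=\tau\otimes\psi$ for every invariant normal state $\psi$ on $R$.
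\end{lemma}

\begin{proof}
Put $Q=L^\infty(\KK)$, and let $\mathcal E:Q\vtp Q\to\Delta(Q)$ be the conditional expectation preserving $\tau\otimes\tau$. Invariance of $\tau$ gives $(\tau\otimes\tau)((y\otimes1)\Delta(y'))=\tau(y)\tau(y')$, so $\mathcal E(y\otimes1)=\tau(y)1$. By the action identity, the faithful normal ucp map
\[
F_0=(\Delta^{-1}\mathcal E\otimes\id)(\id\otimes\beta)
\]
sends $(y\otimes1)\beta(z)$ to $\tau(y)\beta(z)$. By density its range lies in $\beta(R)$, and we set $F=\beta^{-1}F_0$. Both $\psi F$ and $\tau\otimes\psi$ take the value $\tau(y)\psi(z)$ at $(y\otimes1)\beta(z)$, so they agree.
\end{proof}

\begin{theorem}\label{strong}
Under the hypotheses of Theorem~\ref{main} on $N$, the only injective von Neumann algebra $M$ with $\LLL\subset M\subset\cp$ is $\cp$ itself, if there is one at all. Here $M$ is not assumed to be $\hH$-invariant.
\end{theorem}

\begin{proof}
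Let $P:\cp\to M$ be a conditional expectation. Write $\id\otimes P$ for its ucp amplification to $L^\infty(\hH)\vtp(\cp)$, determined by $(\rho\otimes\id)(\id\otimes P)=P(\rho\otimes\id)$ for $\rho\in L^1(\hH)$. Being a closed quantum subgroup of $\hG$, the quantum group $\hH$ is compact of Kac type. Let $F$ be given by Lemma~\ref{average} for $\beta=\tilde\lambda$, and put $S=(\id\otimes P)\tilde\lambda$.

The maps $S$ and $\tilde\lambda$ agree on $\LLL$. Hence the ucp map $FS$ fixes $\LLL$, and is an $\LLL$-bimodule map. The state $\tilde\nu FS=(\tau\otimes\tilde\nu)S=\tilde\nu P\tilde\lambda_\tau$ is $\hH$-invariant, because $\tilde\lambda_\tau\tilde\lambda_\rho=\tilde\lambda_\tau$ for all states $\rho\in L^1(\hH)$. By Lemma~\ref{rigid}, $FS$ fixes $\alpha(\sA)$.

Let $b\in\alpha(\sA)$ be unitary, and consider the contraction $c=\tilde\lambda(b)^*S(b)$. Since $F\tilde\lambda=\id$, the range of $\tilde\lambda$ is in the multiplicative domain of $F$, so $F(c)=b^*FS(b)=1$. As $0\le(1-c)^*(1-c)\le2-c-c^*$ and $F$ is faithful, we get $c=1$. Thus $S=\tilde\lambda$ on $\alpha(\sA)$, and slicing gives $\alpha(\lambda_\rho(a))\in M$ for all $a\in\sA$ and $\rho\in L^1(\hH)$.

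By continuity of the action, $(C(\hH)\otimes1)\lambda(\sA)$ spans a dense subspace of $C(\hH)\otimes\sA$. Applying $\tau\otimes\id$, we see that the elements $\lambda_\rho(a)$ span a dense subspace of $\sA$. Therefore $\alpha(\sA)\subset M$, and $M=\cp$.
\end{proof}

\subsection{Poisson boundaries}
A probability measure $m$ on $\irr(\hG)$ defines a state $\mu=\sum_s m(s)\operatorname{tr}_s$ on $\DD$, where $\operatorname{tr}_s$ is the normalized trace of the matrix algebra indexed by $s$. The Poisson boundary
\[
H^\infty(\G,\mu)=\{f\in\DD:(\id\otimes\mu)\Delta(f)=f\}
\]
is a von Neumann algebra under the Choi--Effros product. The operator $(\id\otimes\mu)\Delta$ preserves the center of $\DD$ and so defines a random walk on $\irr(\hG)$. One calls $m$ \emph{generating} if this walk is irreducible, and \emph{ergodic} if its bounded harmonic functions are constant. For generating $m$ we use the following known facts.
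\begin{itemize}
\item[(a)] With $\alpha=\Delta$ and the adjoint action $\lambda$ of $\hG$, the algebra $H^\infty(\G,\mu)$ is a $(\G,\G)$-Yetter--Drinfeld von Neumann algebra. The counit is a normal $\hG$-invariant state on it, and the fixed points of $\lambda$ are the bounded harmonic functions on $\irr(\hG)$; see \cite{Izu} and \cite[Section 3]{HHN}.
\item[(b)] In any $(\G,\G)$-Yetter--Drinfeld von Neumann algebra, the norm closure of the regular elements for $\lambda$ is a weak* dense unital $C^*$-subalgebra invariant under both actions \cite[Sections 1.2 and 1.3]{HHN}.
\item[(c)] The crossed product $\G\ltimes_\Delta H^\infty(\G,\mu)$ is injective \cite[Corollary 2.5]{KNR}.
\end{itemize}

\begin{theorem}\label{poisson}
If $\G$ is of Kac type and $m$ is generating and ergodic, then $\G\ltimes_\Delta H^\infty(\G,\mu)$ is injective, and none of its proper von Neumann subalgebras containing $\LLL$ is injective.
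\end{theorem}

\begin{proof}
Let $N=H^\infty(\G,\mu)$ and $\nu=\varepsilon|_N$, and take $\sA$ from (b). We have $\nu\alpha_\omega=\omega|_N$, and $N$ inherits its order from $\DD$, so $\nu$ is SAT by the Hahn--Banach theorem. Conditions (i) and (iii) hold by (a) and (b), and (ii) holds because $\mu|_N=\varepsilon|_N$. For $a\in N$ the element $\lambda_h(a)$ is fixed by $\lambda$, so by ergodicity it is a scalar, necessarily $\nu(a)$. Every $\hG$-invariant state $\theta$ on $\sA$ thus satisfies $\theta=\theta\lambda_h=\nu|_\sA$, which gives (iv). Now apply Theorem~\ref{strong} and (c).
\end{proof}

Under the same assumptions, \cite[Theorem 6.2]{KKM} gives minimality among $\hG$-injective algebras. For the duals of the free orthogonal quantum groups $O_n^+$, $n\ge3$, Theorem~\ref{poisson} recovers \cite[Theorem 6.1(1)]{KKM} without the Gromov boundary of \cite{VV} or the unique stationarity theorem \cite[Theorem 7.2]{KKSV}.

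\end{document}
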